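\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\calV}{\mathcal V}
\newcommand{\calE}{\mathcal E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{On the 2D Cahn-Hilliard equation with inertial term\\ and exponential nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hyperbolic relaxation of the Cahn-Hilliard equation in a bounded planar domain. Grasselli, Schimperna and Zelik established well-posedness and the existence of attractors for nonlinearities of at most cubic growth. We extend their results to growth $e^{o(u^2)}$ in every smooth domain. In rectangles we reach the Trudinger-Moser critical growth $e^{\alpha u^2}$, with no restriction on $\alpha$ or on the size of the data. In both cases the problem is globally well posed in the energy space and has a smooth global attractor and an exponential attractor. We also show that each of the two growth rates is a true threshold.
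\end{abstract}

{\bf AMS (MOS) subject classification:} 35B40, 35B41, 35B33, 35Q99, 82C26

\section{Introduction}

Phase separation in a binary mixture is classically modelled by the Cahn-Hilliard equation \cite{CH}. To describe mixtures quenched far from equilibrium, Galenko and coworkers let the diffusion flux relax in finite time (see, e.g., \cite{GJ}). This adds a second time derivative and leads to the problem
\begin{align}
 &u_{tt}+u_t-\Delta(-\Delta u+f(u))=g &&\text{in }\Omega,\ t>0,\label{CH}\\
 &u=\Delta u=0 &&\text{on }\partial\Omega,\ t>0,\label{bc}\\
 &u(0)=u_0,\quad u_t(0)=u_1 &&\text{in }\Omega,\label{ic}
\end{align}
which we call Problem (P). Its solutions do not become smoother in finite time, so the main difficulty is to control $u$ in $L^\infty$.

In one dimension the energy gives this control (see \cite{D,GGMP}). The planar case was treated by Grasselli, Schimperna and Zelik \cite{GSZ} by means of the Br\'ezis-Gallouet inequality \cite{BG}. Assuming $|f''(r)|\le M(1+|r|)$, they proved well-posedness in $H^3\times H^1$ and in the energy space $H^1\times H^{-1}$, and constructed global and exponential attractors. They also remarked that quartic growth seems within reach for smoother solutions, though without dissipativity. In \cite{GSZ2} they showed that the attractors in the two spaces coincide and that energy solutions are attracted exponentially. For supercubic $f$ that paper uses trajectory attractors and leaves uniqueness of energy solutions open. We refer to \cite{KY} for further planar results with low order growth, and to \cite{GSSZ} for three dimensions and small relaxation time. Savostianov and Zelik \cite{SZ} brought the Strichartz estimates for the Schr\"odinger equation into the subject, and treated a variant of \eqref{CH} in the whole of $\RR^3$ with subquintic $f$.

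In the plane the natural limit on the growth is exponential. For the defocusing Schr\"odinger equation in $\RR^2$ with nonlinearity $u(e^{4\pi|u|^2}-1)$, Colliander, Ibrahim, Majdoub and Masmoudi \cite{CIMM} proved global well-posedness up to an energy threshold, and failure of uniform continuity above it. Above the threshold we know only of probabilistic results (see \cite{LMS}). For the wave equation, Struwe \cite{St} obtained global regularity for all smooth data, in a setting where the speed of propagation is finite.

Here we consider Problem (P) in $\Omega\subset\RR^2$ and distinguish three ranges of growth.
\begin{itemize}
\item For growth $e^{o(r^2)}$, which includes all polynomials, we obtain well-posedness and the global and exponential attractors of \cite{GSZ} in every smooth bounded domain. The other hypotheses of \cite{GSZ} are unchanged.
\item For growth $e^{O(r^2)}$ and superquadratic potentials, we prove global well-posedness for all data in the energy space, and construct the attractors, when $\Omega$ is a rectangle. More generally, it suffices that a scale invariant Strichartz estimate hold in $\Omega$. The attractors now attract the sets of bounded energy.
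\item If the potential is not $e^{o(r^2)}$, no bounded set absorbs all bounded sets of the energy space. If it is not $e^{O(r^2)}$, the problem is ill posed in that space.
\end{itemize}
We do not settle critical growth in an arbitrary smooth domain, where we obtain only local well-posedness.

The first result combines the Strichartz estimates of \cite{BSS} with a logarithmic inequality, in the spirit of \cite{SZ,CIMM}. The second needs a further argument. At a point where $u$ is critically large, many dyadic frequencies must be concentrated at once. A local Morawetz estimate shows that the nonlinearity acts weakly near such a concentration, and the Strichartz estimate limits the number of concentrations.

Section~\ref{secwp} contains the hypotheses, the well-posedness theorem and its proof for subcritical growth. Critical growth is the subject of Section~\ref{seccrit}. The global attractor is constructed in Section~\ref{secattr}, its smoothness is shown in Section~\ref{secsmooth}, and exponential attractors are obtained in Section~\ref{secexp}. Section~\ref{secopt} deals with optimality.

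\section{Existence and uniqueness of energy solutions}\label{secwp}

Throughout, $\Omega\subset\RR^2$ is a smooth bounded domain or a rectangle. We write $H=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and $V=H^1_0(\Omega)$. Let $A$ be the Dirichlet Laplacian and $H_s=D(A^{s/2})$, with product $(\cdot,\cdot)_s$ and norm $|v|_s=\|A^{s/2}v\|$. The same symbols are used for complex valued functions. As in \cite{GSZ}, the phase spaces are $\calV_s=H_{s+1}\times H_{s-1}$, with norm $\|\cdot\|_s$.

Let $P_k$, $k\ge0$, be the spectral projector of $A$ on $[0,4^k]$. Set $Q_k=1-P_k$, $\Pi_0=P_0$ and $\Pi_k=P_k-P_{k-1}$. Agmon's inequality and elliptic regularity (or sine series, in a rectangle) give
\begin{equation}\label{bern}
\begin{gathered}
 \|\Pi_kv\|_{L^\infty}+2^{-k}\|\nabla\Pi_kv\|_{L^\infty}\le c|\Pi_kv|_1,\\
 \|P_kv\|_{L^\infty}\le c2^k\|v\|,\qquad \|P_kv\|\le c2^k\|v\|_{L^1}.
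\end{gathered}
\end{equation}

Let $F(r)=\int_0^rf$ and $\omega(r)=1+\max_{[-r,r]}(|F|+|f|+|f'|+|f''|)$. We assume $g\in V'$ and
\begin{align}
 &f\in C^{2,1}_{\rm loc}(\RR),\quad f(0)=0,\quad rf(r)\ge0\ \text{ for }|r|\ge r_0,\label{f1}\\
 &f'\ge-\lambda,\label{f2}\\
 &\alpha:=\limsup_{r\to\infty}r^{-2}\log\omega(r)<\infty.\label{f3}
\end{align}
Conditions \eqref{f1}--\eqref{f2} are those of \cite{GSZ}, and \eqref{f3} replaces the cubic bound. We consider two cases.
\begin{itemize}
\item[(I)] $\alpha=0$.
\item[(II)] There are $\vartheta>2$ and $\sigma\in[4,\infty)$ such that
\begin{gather}
 rf(r)\ge\vartheta F(r)\quad\text{for }|r|\ge r_0,\label{AR}\\
 \|e^{-itA}P_kv\|_{L^\sigma((-2,2)\times\Omega)}\le c\,2^{k(1-4/\sigma)}\|v\|
 \quad\text{for all }k\ge0,\ v\in H.\label{S}
\end{gather}
\end{itemize}
Killip and Vi\c san \cite[Thm.~1.1]{KV} proved \eqref{S} on every rectangular two-dimensional torus, for all $\sigma>4$. By odd reflection, \emph{every rectangle satisfies} \eqref{S}. Thus (II) covers $f(r)=r(e^{\alpha r^2}-2)$ in a rectangle, for any $\alpha>0$.

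We identify $U=(u,u_t)$ with $\psi=u+ip$, where $p=A^{-1}u_t$, so that $\|U\|_s=|\psi|_{s+1}$. With $G=A^{-1}g\in V$, Problem (P) reads
\begin{equation}\label{NLS}
 i\psi_t=A\psi+n,\qquad n:=f(u)+p-G,
\end{equation}
that is, $u_t=Ap$ and $p_t=-Au-n$. An \emph{energy solution} on an interval $I$ is a weak solution with $U\in L^\infty(I;\calV_0)$ and $f(u)\in L^1(I\times\Omega)$. We call it \emph{continuous} if $U\in C(I;\calV_0)$, and \emph{quasi-strong} if $U\in L^\infty(I;\calV_2)$. The energy is
\[
 \calE(\psi)=\frac12|\psi|_1^2+\io F(u)-(G,u).
\]
Since $F$ is bounded below, an upper bound on $\calE$ controls $|\psi|_1$ and $\|F(u)\|_{L^1}$. The constants $c,\kappa>0$ depend only on $\Omega,f,g$. Constants $C$ may have further dependencies, indicated in each case.

\begin{theorem}\label{thwp}
Assume {\rm(I)} or {\rm(II)}. For every $U_0\in\calV_0$, Problem {\rm(P)} has exactly one solution $U\in C([0,\infty);\calV_0)$. It satisfies
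\begin{gather}
 \frac{d}{dt}\calE(\psi)=-|p|_1^2,\label{en}\\
 \calE(\psi(t))\le c\,|\calE(\psi(0))|e^{-\kappa t}+c.\label{diss}
\end{gather}
In case {\rm(I)} it is unique among all energy solutions.
\end{theorem}

The local theory uses only \eqref{f1}--\eqref{f3}. We start from the estimate
\[
 \|e^{-itA}P_kv\|_{L^4((-1,1)\times\Omega)}\le c2^{k/3}\|v\|.
\]
In a smooth domain this is the case $p=q=4$ of \cite[Thm.~1.1]{BSS}. In a rectangle it follows from \eqref{S} with $\sigma=6$. Since $\|v\|_{L^\infty}\le c\|v\|_{L^4}^{2/3}|v|_2^{1/3}$, we get
\[
 \|e^{-itA}\Pi_kv\|_{L^6(-1,1;L^\infty)}\le c2^{8k/9}\|\Pi_kv\|.
\]
Define
\[
 \|v\|_*=\sum_k\|\Pi_kv\|_{L^\infty},\qquad
 \|v\|_Z=\sum_k2^{k/20}\|\Pi_kv\|_{L^\infty}\le c|v|_2.
\]
As $\frac89+\frac1{20}<\frac{19}{20}$, Duhamel's formula shows that any solution of $i\psi_t=A\psi+n$ on an interval $I\ni t_0$ with $|I|\le1$ satisfies
\begin{equation}\label{str}
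 \|\psi\|_{L^6(I;Z)}\le c\big(|\psi(t_0)|_{19/20}+\|n\|_{L^1(I;H_{19/20})}\big).
\end{equation}

For a bounded set $B\subset V$ let $\beta(B)=\lim_k\sup_{\psi\in B}|Q_k\psi|_1$. We say that $B$ is \emph{tame} if $\alpha\beta(B)^2<\delta_0$, where $\delta_0=\delta_0(\Omega)>0$ is fixed in the next lemma. Compact sets and their small neighbourhoods are tame. In case (I), all bounded sets are tame. The idea of splitting large data into a bounded part and a small tail is used for waves in \cite{IMM}.

\begin{lemma}\label{lemtame}
If $\delta_0$ is small enough, then for every tame $B$ there is $C$ such that the real part $v$ of any element of $B$ satisfies
\[
 \|\omega(|v|)\|_{L^{40}}+|f(v)|_{19/20}\le C,\qquad
 \omega(1+\|v\|_*)\le C(1+\|v\|_Z).
\]
\end{lemma}

\begin{proof}
Choose $\alpha'>\alpha$ and $\beta'>\beta(B)$ with $\alpha'\beta'^2<\delta_0$, and then $j$ such that $|Q_jv|_1\le\beta'$ on $B$. Since $\|P_jv\|_{L^\infty}\le C$, we have $\omega(|v|)\le Ce^{2\alpha'(Q_jv)^2}$. If $80\delta_0\le4\pi$, the Trudinger-Moser inequality \cite{Mo} bounds this function in $L^{40}$. Hence $f(v)$ is bounded in $W_0^{1,40/21}(\Omega)\subset H_{19/20}$.

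Next, \eqref{bern} and the Cauchy-Schwarz inequality give, for all $k$,
\[
 \|v\|_*\le C+c\beta'\sqrt k+2^{-k/20}\|v\|_Z.
\]
Take the least $k$ with $2^{k/20}\ge1+\|v\|_Z$. Then $\omega(1+\|v\|_*)\le Ce^{c\delta_0k}\le C2^{k/20}$ for small $\delta_0$.
\end{proof}

By Vitali's theorem, it follows that $\calE$ is continuous on $\calV_0$. In case (I) it is also bounded on bounded sets.

\begin{lemma}\label{lemloc}
Let $B$ be tame.
\begin{itemize}
\item[(a)] An energy solution with values in $B$ is continuous and satisfies \eqref{en}, \eqref{diss} and
\begin{equation}\label{vir}
 \frac{d}{dt}(u,p)=|p|_1^2-|u|_1^2-(f(u),u)-(p-G,u).
\end{equation}
Moreover, with $m(t):=\omega(1+\|u(t)\|_*)$,
\begin{equation}\label{mbound}
 \|\psi\|_{L^6(I;Z)}+\|m\|_{L^6(I)}+\|n\|_{L^6(I;V)}\le C_B\qquad\text{whenever }|I|\le1.
\end{equation}
\item[(b)] Two such solutions satisfy $\|\psi_1(t)-\psi_2(t)\|\le C_B\|\psi_1(s)-\psi_2(s)\|$ for $|t-s|\le1$.
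\item[(c)] There is $T_B>0$ such that every datum in $B$ generates a continuous solution on $[-T_B,T_B]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lemtame}, $n$ is bounded in $H_{19/20}$. Then \eqref{str} bounds $\psi$ in $L^6(I;Z)$, and the same lemma bounds $m$ in $L^6(I)$. Since $|f(u)|_1\le Cm$, we obtain \eqref{mbound}.

The linear theory now gives $\psi\in C(I;V)$, identity \eqref{vir}, and $\frac12\frac d{dt}|\psi|_1^2=-(n,p)_1$. We also have $\frac d{dt}\io F(P_ku)=(f(P_ku),P_kp)_1$. Here $|f(P_ku)|_1\le Cm$, and $f(P_ku)\to f(u)$ in $V$ for a.e.\ $t$. Letting $k\to\infty$ proves \eqref{en}. Finally, add a small multiple of \eqref{vir} to \eqref{en}. Using $rf(r)\ge-c$ and $rf(r)\ge F(r)-\lambda r^2/2$, we get \eqref{diss} by Gronwall's lemma, as in \cite[Sec.~2]{GSZ}.

(b) Use $\|f(u_1)-f(u_2)\|\le(m_1+m_2)\|u_1-u_2\|$ and Gronwall's lemma.

(c) For small $\delta>0$ the set $\{e^{-itA}\phi+v:\phi\in B,\ t\in\RR,\ |v|_1\le\delta\}$ is tame. Given $\phi\in B$, consider the functions $\psi\in C([-T,T];H)$ such that
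\[
 \sup_t|\psi(t)-e^{-itA}\phi|_1\le\delta,\qquad
 \|\psi\|_{L^6(-T,T;Z)}\le c(|\phi|_1+\delta).
\]
They form a closed subset of $C([-T,T];H)$, on which $\|n\|_{L^1(-T,T;V)}\le CT^{5/6}$ by Lemma~\ref{lemtame}. For small $T$, \eqref{str} shows that the Duhamel map preserves this set. It is a contraction by the inequality used in (b).
\end{proof}

A continuous solution on a compact interval has compact, hence tame, range. So continuous solutions exist locally and are unique. In case (I), Lemma~\ref{lemloc} applies to every energy solution, and the existence time depends only on the energy. This proves Theorem~\ref{thwp} in case (I).

\section{Critical growth}\label{seccrit}

In case (II), sets of bounded energy need not be tame. The next estimate replaces Lemma~\ref{lemloc}(b). It asks nothing of $\psi$, quantitatively, beyond an energy bound.

\begin{proposition}\label{propkey}
Assume {\rm(II)}. Let $\tilde\psi$ be a continuous solution on a compact interval $I_0$, and let $E>0$. There is $\tau\in(0,1]$ with the following property. Let $I\subset I_0$ be a compact interval with $|I|\le\tau$, and let $\psi$ be a continuous solution on $I$ with $\calE(\psi)\le E$. If $t_0\in I$ and $\|\psi(t_0)-\tilde\psi(t_0)\|\le\tau$, then
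\[
 \sup_I\|\psi-\tilde\psi\|\le2\|\psi(t_0)-\tilde\psi(t_0)\|.
\]
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{propkey}.}
We split the argument into a reduction and four lemmas. Constants $C$ may depend on $E$ and $\tilde\psi$, but not on $\psi$, $I$ or $\tau$. Quantities associated with $\tilde\psi$ carry a tilde.

Let $\chi=\psi-\tilde\psi=w+iq$ and $\Sigma=\{(t,x)\in I\times\Omega:|w|>1\}$. Write
\[
 n=\tilde n+n_1+h,\qquad h:=(f(u)-f(\tilde u))\mathbf 1_\Sigma.
\]
Then $i\chi_t=A\chi+n_1+h$ and $\|n_1\|\le2\tilde m\|\chi\|$. Set
\[
 J=\|h\|_{L^1(I\times\Omega)},\qquad \mu=\max\Big\{\sup_I\|\chi\|,\ J^{1/2}\Big\}.
\]
By \eqref{vir}, $\int_I\io|uf(u)|\le C$. Hence $J\le C(\tau\omega(r)+1/r)$ for every $r>0$, so $J\to0$ uniformly as $\tau\to0$. Apply Duhamel's formula and \eqref{bern} to $P_j\chi$, use $\|Q_j\chi\|\le C2^{-j}$, and choose $2^j\approx J^{-1/2}$. This gives
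\begin{equation}\label{chi}
 \sup_I\|\chi\|\le\|\chi(t_0)\|+C\tau^{5/6}\mu+CJ^{1/2}.
\end{equation}
In particular, $\mu\to0$ uniformly as $\tau\to0$.

We may assume $\mu>0$. Define $K=2^{k_0}$ by $\mu\le1/K<2\mu$. By decreasing $\tau$, we can make $k_0$ as large as needed. We shall prove that
\begin{equation}\label{goal}
 J\le Ck_0^{-1/8}K^{-2}.
\end{equation}
For small $\tau$ this forces $\mu=\sup_I\|\chi\|$, and \eqref{chi} becomes $\mu\le\|\chi(t_0)\|+\mu/2$, which is the assertion.

The size of the forcing is measured by
\[
 \nu(t)=K^{-2}|\tilde n(t)|_1+K^{-1}\|n_1(t)\|+\|h(t)\|_{L^1}.
\]
From \eqref{mbound} for $\tilde\psi$ and \eqref{bern} we have, for $j\ge k_0$,
\begin{equation}\label{nu}
 \int_I\nu\le CK^{-2},\qquad \|P_j(n_1+h)\|\le C2^j\nu,\qquad |\Pi_jn|_1\le C4^j\nu.
\end{equation}
We shall subdivide $I$ according to $\nu$, with a different subdivision at each frequency. This recalls the long time Strichartz estimates of \cite{Do}.

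\begin{lemma}\label{lemsigma}
$|\Sigma|\le CK^{-4}$.
\end{lemma}

\begin{proof}
For $j>k_0$, split $I$ into at most $C4^jK^{-2}$ intervals on which $\int\nu\le4^{-j}$. On each of them, \eqref{S}, \eqref{nu} and $\|\Pi_j\chi\|\le C2^{-j}$ give $\|\Pi_j\chi\|_{L^\sigma}^\sigma\le C2^{-4j}$. Thus $\|\Pi_j\chi\|^\sigma_{L^\sigma(I\times\Omega)}\le C4^{-j}K^{-2}$. Likewise, $\|P_{k_0}\chi\|_{L^\sigma(I\times\Omega)}\le CK^{1-4/\sigma}K^{-1}$. Summing, $\|\chi\|_{L^\sigma(I\times\Omega)}\le CK^{-4/\sigma}$, and Chebyshev's inequality applies.
\end{proof}

Fix $\Lambda\ge2$ with $c_0:=1-1/\Lambda-2/\vartheta>0$. By \eqref{f3} we can then fix $\eps>0$ such that
\begin{equation}\label{eps}
 \omega(\Lambda\eps\sqrt k)\le c2^{k/2}\qquad\text{for all }k\ge0.
\end{equation}
Let $d(x)=\dist(x,\partial\Omega)$ and
\[
 \gamma_k(t)=\sum_j2^{-|j-k|}|\Pi_j\psi(t)|_1,\qquad\text{so that}\quad\sum_k\gamma_k(t)^2\le C.
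\]
For $k\ge k_0$ and a small $\eta>0$, let $\calG_k$ be the set of points $(t,x)\in I\times\Omega$ at which
\begin{gather}
 |P_ku|\le\eps\sqrt k,\qquad |u|\ge\Lambda\eps\sqrt k,\label{G1}\\
 |\Pi_{k+1}u|\ge\frac\eta{\sqrt k},\qquad \gamma_k(t)\le\frac1{\eta\sqrt k},\qquad d(x)>2k^{1/8}2^{-k}.\label{G2}
\end{gather}

\begin{lemma}\label{lemscales}
For a suitable $\eta$, depending only on $E$ and the data $\Omega,f,g$,
\[
 J\le CK^{-3}+C\sum_{k\ge k_0}\frac1k\iint_{\calG_k}|f(u)|.
\]
\end{lemma}

\begin{proof}
Since $f(\tilde u)$ is bounded in $L^4$, Lemma~\ref{lemsigma} gives $\iint_\Sigma|f(\tilde u)|\le CK^{-3}$. It remains to integrate $|f(u)|$ over $\Sigma$.

For $z=(t,x)\in\Sigma$, let $N$ be the least integer $N\ge0$ with $|u(z)|\le\Lambda\eps\sqrt N$. Then $|f(u(z))|\le c2^{N/2}$ by \eqref{eps}. The points with $N\le2k_0$ contribute at most $cK|\Sigma|\le CK^{-3}$. If $N>2k_0$ and $|P_{N-1}u(z)|\le\eps\sqrt{N-1}$, then $|Q_{N-1}u(z)|\ge1$. For a given $N$ this happens on a set of measure at most $C4^{-N}$. These points contribute at most $C\sum_{N>2k_0}2^{-3N/2}\le CK^{-3}$.

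At any remaining point $z$, there is a least $k_*\ge k_0$ with $|P_{k_*}u(z)|>\eps\sqrt{k_*}$, and $k_*\le N-1$. As $\tilde u$ has compact range in $V$, \eqref{bern} gives $\sup_{I_0}\|P_k\tilde u\|_{L^\infty}=o(\sqrt k)$. Also $\|P_{k_0}w\|_{L^\infty}\le cK\mu\le c$. Hence $|P_{k_0}u(z)|\le\frac\eps2\sqrt{k_0}$ for large $k_0$. Therefore \eqref{G1} holds for $k_0\le k<k_*$, and
\begin{equation}\label{walk}
 \sum_{k_0\le k<k_*}|\Pi_{k+1}u(z)|\ge\frac\eps2\sqrt{k_*}.
\end{equation}
By \eqref{bern} and the boundary condition, $|\Pi_{k+1}u(z)|\le c\gamma_k(t)\min\{1,2^kd(x)\}$. Thus the indices violating the first, second or third condition in \eqref{G2} contribute to \eqref{walk} at most, respectively,
\[
 2\eta\sqrt{k_*},\qquad c\eta\sqrt{k_*}\sum_k\gamma_k(t)^2,\qquad C\log k_*.
\]
For small $\eta$ and large $k_0$ the total is below $\frac\eps4\sqrt{k_*}$. Each of the other indices has $z\in\calG_k$ and contributes at most $c/(\eta\sqrt k)\le c\sqrt{k_*}/(\eta k)$. We conclude that
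\[
 \sum_{k\ge k_0}\frac1k\,\mathbf 1_{\calG_k}(z)\ge\frac{\eps\eta}{4c}.
\]
Multiply by $|f(u(z))|$ and integrate.
\end{proof}

From now on $\eta$ is fixed. The sign of $f$ enters decisively in the next lemma, through a truncated Morawetz multiplier (cf.\ \cite{LS}).

\begin{lemma}\label{lemmor}
Let $k\ge k_0$, $\ell=2^{-k}$ and $(t_1,x_1)\in\calG_k$. Let $I'\subset I$ be an interval containing $t_1$, with $|I'|\le2\ell^2$ and $\int_{I'}\nu\le\ell^2/\sqrt k$. Then
\[
 \iint_{\calG_k\cap(I'\times B(x_1,\ell))}|f(u)|\le Ck^{-5/8}\ell^2.
\]
\end{lemma}

\begin{proof}
Set $\rho=k^{1/8}$ and $D=B(x_1,2\rho\ell)\subset\Omega$. Subtract a constant from $\psi$:
\[
 \hat\psi=\hat u+i\hat p:=\psi-(P_k\psi)(t_1,x_1).
\]
We first show that
\begin{equation}\label{flat}
 \|\hat\psi(t)\|_{L^2(D)}\le C\ell k^{-1/4}\qquad\text{for }t\in I'.
\end{equation}
By \eqref{bern} and \eqref{G2},
\[
 \|\hat\psi(t_1)\|_{L^2(D)}\le\|Q_k\psi(t_1)\|+c(\rho\ell)^2\|\nabla P_k\psi(t_1)\|_{L^\infty}
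 \le c\rho^2\ell\gamma_k(t_1)\le C\ell k^{-1/4}.
\]
Summing over dyadic blocks, we also have $\|(e^{-i(t-t_1)A}-1)\psi(t_1)\|\le c\ell\gamma_k(t_1)$. The difference $R=\psi(t)-e^{-i(t-t_1)A}\psi(t_1)$ is bounded in $V$. Using \eqref{nu} and $\|\tilde n\|\le C$, we get for $j\ge k$
\[
 \|R\|\le\|P_jR\|+\|Q_jR\|\le C\big(\ell^2+2^j\ell^2k^{-1/2}+2^{-j}\big).
\]
The choice $2^j\approx k^{1/4}/\ell$ completes the proof of \eqref{flat}.

Take $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1)$. With $y=(x-x_1)/\ell$ and $Y(y)=y/\sqrt{1+|y|^2}$, define
\[
 X=\ell\,\zeta(y/\rho)Y,\qquad b=\tfrac12\zeta(y/\rho)\dive_yY,\qquad e=b-\tfrac12\dive_xX.
\]
These functions are supported in $D$. Since $Y$ is the gradient of a convex function, the Jacobian matrix of $X$ satisfies $DX(\xi,\xi)\ge-c|\xi|^2/\rho$. Moreover,
\[
 |X|\le\ell,\qquad 0\le b\le1,\qquad |e|\le c/\rho,\qquad |\nabla b|+|\nabla e|\le c/\ell,
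\]
and $b\ge1/3$ on $B(x_1,\ell)$. Let $\calI(t)=\io\hat p\,(X\cdot\nabla u+b\hat u)$. Using $u_t=-\Delta p$ and $p_t=\Delta u-n$, and integrating by parts, we find
\begin{align*}
 \calI'={}&-\io\big[DX(\nabla u,\nabla u)+DX(\nabla p,\nabla p)\big]-\io e\,\big(|\nabla u|^2-|\nabla p|^2\big)\\
 &-\io\big[\hat u\,\nabla b\cdot\nabla u+\hat p\,\nabla(b-2e)\cdot\nabla p\big]-\io n\,(X\cdot\nabla u+b\hat u).
\end{align*}
This linear identity is justified by applying $P_j$ to \eqref{NLS} and letting $j\to\infty$, since $\psi\in C(I;V)$ and $n\in L^1(I;V)$. For a.e.\ $t$ the function $u(t)$ is bounded, so
\[
 \io f(u)(X\cdot\nabla u+b\hat u)=\io b\big(f(u)\hat u-2F(u)\big)+2\io eF(u).
\]
By \eqref{flat} and the energy bound, we obtain
\[
 \io b\big(f(u)\hat u-2F(u)\big)\le-\calI'+C\big(\rho^{-1}+k^{-1/4}+\ell\big),\qquad |\calI|\le C\ell^2k^{-1/4}.
\]
Hence the integral over $I'$ of the left hand side is at most $C\ell^2k^{-1/8}$.

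Recall that $|u-\hat u|\le\eps\sqrt k$. Where $|u|\ge\Lambda\eps\sqrt k$, condition \eqref{AR} gives
\[
 f(u)\hat u-2F(u)\ge c_0uf(u)\ge c_0\Lambda\eps\sqrt k\,|f(u)|.
\]
Elsewhere $|f(u)\hat u-2F(u)|\le c\sqrt k\,2^{k/2}$ by \eqref{eps}. This second region contributes at most $c\ell^4\rho^2\sqrt k\,2^{k/2}\le c\ell^2k^{-1/8}$ in absolute value. Dividing by $\sqrt k$ proves the lemma.
\end{proof}

\begin{lemma}\label{lemcount}
For every $k\ge k_0$ we have $\iint_{\calG_k}|f(u)|\le Ck^{-1/8}K^{-2}$.
\end{lemma}

\begin{proof}
Let $\ell=2^{-k}$, and let $\theta\in(0,1)$ be a small constant. By \eqref{nu}, $I$ splits into at most $C\sqrt k\,\ell^{-2}K^{-2}$ intervals on which $\int\nu\le\theta\ell^2/\sqrt k$. Fix one of them, $I''$, and suppose that $\calG''=\calG_k\cap(I''\times\Omega)$ contains a point with time coordinate $t_*$. Put
\[
 \varphi(t)=\sqrt k\,e^{-i(t-t_*)A}\Pi_{k+1}\psi(t_*).
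\]
Then $|\varphi|_1\le2/\eta$ by \eqref{G2}. By \eqref{bern} and \eqref{nu}, $\|\varphi-\sqrt k\,\Pi_{k+1}\psi\|_{L^\infty}\le C\theta$ on $I''$. We fix $\theta$ so that $C\theta\le\eta/2$. Then $|\varphi|\ge\eta/2$ on $\calG''$.

Again by \eqref{bern}, $|\nabla\varphi|\le C/\ell$ and $|\varphi_t|\le C/\ell^2$. So there is $\delta\in(0,1/2)$, independent of $k$, such that $|\varphi|\ge\eta/4$ on the cylinder $(t-\delta\ell^2,t+\delta\ell^2)\times B(x,\delta\ell)$ around each $(t,x)\in\calG''$. On the other hand, \eqref{S} yields
\[
 \int_{t_*-2}^{t_*+2}\io|\varphi|^\sigma\le C\ell^4.
\]
Call two points separated if $|t-t'|\ge\ell^2$ or $|x-x'|\ge\ell$. The cylinders around separated points are disjoint, and each has measure $2\pi\delta^3\ell^4$. Hence a pairwise separated subset of $\calG''$ has at most $C$ elements.

Taking a maximal such subset, we cover $\calG''$ by at most $C$ sets $I'\times B(x_1,\ell)$ to which Lemma~\ref{lemmor} applies. Summing over the intervals $I''$, we get the bound $C\sqrt k\,\ell^{-2}K^{-2}\cdot k^{-5/8}\ell^2$.
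\end{proof}

Since $\sum_{k\ge k_0}k^{-9/8}\le ck_0^{-1/8}$, Lemmas~\ref{lemscales} and \ref{lemcount} give \eqref{goal}. Proposition~\ref{propkey} is proved.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thwp} in case (II).}
Suppose that the maximal continuous solution lives on $[0,T)$ with $T<\infty$. Its energy is bounded by \eqref{en}. By \eqref{vir}, $f(u)\in L^1((0,T)\times\Omega)$, so $\psi_t\in L^1(0,T;H_{-2})$. Hence, as $t\uparrow T$, $\psi(t)$ converges in $H$ to some $\phi\in V$.

Lemma~\ref{lemloc}(c) provides a continuous solution $\tilde\psi$ on a neighbourhood of $T$, with $\tilde\psi(T)=\phi$. Decrease the number $\tau$ of Proposition~\ref{propkey} so that both solutions are defined at $T-\tau$. Apply the proposition on $[T-\tau,t_0]$ and let $t_0\uparrow T$. We get $\psi=\tilde\psi$ on $[T-\tau,T)$. Thus $\psi$ extends beyond $T$, a contradiction.\qed

\section{Asymptotic behavior of energy solutions}\label{secattr}

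In this and the next two sections we assume (I) or (II). Let $S(t)$ be the semigroup on $\calV_0$ given by Theorem~\ref{thwp}.

\begin{theorem}\label{thattr}
The map $(t,U_0)\mapsto S(t)U_0$ is continuous from $[0,\infty)\times\calV_0$ to $\calV_0$. There is a compact invariant set $\calA\subset\calV_0$ that attracts every set of bounded energy. In case {\rm(I)}, it attracts every bounded subset of $\calV_0$.
\end{theorem}

\begin{proof}
We use Ball's energy method \cite{Ba}, as in \cite{GSZ}. Let $\psi_j$ be solutions with uniformly bounded energy such that $\psi_j(0)\to\psi(0)$ weakly in $V$. Then $\psi_j\to\psi$ in $C([0,T];H)$ for every $T$. This follows from Lemma~\ref{lemloc}(b) in case (I), and from finitely many applications of Proposition~\ref{propkey} in case (II).

By \eqref{en} and \eqref{vir}, the functional $\Phi=\calE+\frac12(u,p)$ satisfies
\[
 \Phi'+\frac12\Phi=-\Psi,\qquad
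 \Psi:=\frac14|\psi|_1^2+\frac12\io\big(uf(u)-F(u)\big)+\frac14(u,p).
\]
By \eqref{f1}--\eqref{f2} and Fatou's lemma, $\Psi$ and $\Phi-\frac12|\psi|_1^2$ are weakly sequentially lower semicontinuous, and bounded below on bounded sets. Hence, if $t_j\to t$,
\begin{equation}\label{ball}
 \limsup_j\Phi(\psi_j(t_j))\le\Phi(\psi(t))+e^{-t/2}\Big[\limsup_j\Phi(\psi_j(0))-\Phi(\psi(0))\Big].
\end{equation}
Also, weak convergence $\phi_j\to\phi$ together with $\limsup\Phi(\phi_j)\le\Phi(\phi)$ implies strong convergence in $V$. If the data converge strongly, the bracket in \eqref{ball} vanishes. This proves continuity.

Now let the data $U_j$ have bounded energy, and suppose that $s_j\to\infty$ and $S(s_j)U_j\to\phi$ weakly. Fix $t$. Given any subsequence, apply \eqref{ball} along a further subsequence for which $S(s_j-t)U_j$ converges weakly. We obtain $\limsup\Phi(S(s_j)U_j)\le\Phi(\phi)+Ce^{-t/2}$, with $C$ independent of $t$. So the convergence is strong.

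By \eqref{diss}, some sublevel set of $\calE$ absorbs all sets of bounded energy. Its $\omega$-limit set is the required $\calA$.
\end{proof}

Let $\calO_\delta$ be the closed $\delta$-neighbourhood of $\calA$ in $\calV_0$. For small $\delta$ it is tame and has bounded energy, so it is attracted by $\calA$. Together with continuity, this gives stability:
\begin{equation}\label{stab}
 \text{for each $\delta>0$ there is $\delta'\in(0,\delta]$ with }S(t)\calO_{\delta'}\subset\calO_\delta\text{ for all }t\ge0.
\end{equation}

\section{Smoothness of the global attractor}\label{secsmooth}

\begin{theorem}\label{thsmooth}
If $U_0\in\calV_2$, then $S(\cdot)U_0\in C([0,\infty);\calV_2)$. The semigroup has a bounded absorbing set in $\calV_2$, and $S(t)$ is Lipschitz continuous on bounded subsets of $\calV_2$. In case {\rm(I)} it is also Lipschitz continuous on bounded subsets of $\calV_0$, in the metric of $\calV_0$. The attractor $\calA$ is bounded in $\calV_2$, and in $\calV_3$ if $g\in H$.
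\end{theorem}

The proof rests on one linear estimate, of the type called quasi-stability by Chueshov and Lasiecka (cf.\ \cite{CL}).

\begin{lemma}\label{lemlin}
Let $T\le3$. For $i=1,2$, let $u_i$ be real functions on $[0,T]$ such that
\[
 \|u_i\|_{L^\infty(V)}+\|\partial_tu_i\|_{L^\infty(V')}+\|u_i\|_{L^6(Z)}+\|m_i\|_{L^6}\le R,
\]
where $m_i=\omega(1+\|u_i\|_*)$. Set $a=\int_0^1f'(su_1+(1-s)u_2)\,ds$. Suppose that $\chi=w+iq\in C([0,T];V)\cap L^6(Z)$ solves
\[
 i\chi_t=A\chi+aw+q+r,\qquad r\in L^1(V).
\]
Then, with $C=C(R)$ and $L:=|\chi(0)|_1+\|r\|_{L^1(V)}$,
\begin{equation}\label{lin1}
 \|\chi\|_{L^\infty(V)}+\|\chi\|_{L^6(Z)}\le CL.
\end{equation}
If $T=3$, then also
\begin{equation}\label{lin2}
 |\chi(3)|_1\le\tfrac12|\chi(0)|_1+C|\chi(0)|_{-1}+C\|r\|_{L^1(V)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=m_1+m_2$. We have $\|a\|_{L^\infty}+\|\nabla a\|\le Cm$, so $|aw|_1\le Cm(|w|_1+\|w\|_Z)$. On an interval of length $\tau$, the $L^1(V)$ norm of $aw+q$ is therefore at most $C\tau^{2/3}$ times the left hand side of \eqref{lin1} on that interval. Iterating \eqref{str} and the energy estimate over short intervals gives \eqref{lin1}. Gronwall's lemma gives
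\begin{equation}\label{lin3}
 \sup_t\|\chi\|\le C\big(\|\chi(0)\|+\|r\|_{L^1(V)}\big).
\end{equation}

Define $a_j$ like $a$, with $P_ju_i$ in place of $u_i$. Then $\|a_j\|_{L^\infty}+\|\partial_ta_j\|_{L^\infty}\le C_j$ and $\|\nabla a_j\|\le Cm$. Moreover,
\[
 \|a-a_j\|_{L^\infty}\le2^{-j/20}m\big(\|u_1\|_Z+\|u_2\|_Z\big),\qquad
 \|w\|_{L^\infty}\le2^{-j/20}\|w\|_Z+C_j\|w\|.
\]
For $\mathcal Y=|\chi|_1^2+(w,q)+(a_jw,w)$, a direct computation gives
\[
 |\mathcal Y'+\mathcal Y|\le2\big|((a-a_j)w,q)_1\big|+C_j\big(m\|\chi\|^2+|r|_1|\chi|_1\big).
\]
Integrate, using the bounds above, \eqref{lin1}, \eqref{lin3} and $\big|\mathcal Y-|\chi|_1^2\big|\le C_j\|\chi\|^2$. We obtain
\[
 |\chi(3)|_1^2\le e^{-3}|\chi(0)|_1^2+C2^{-j/20}L^2+C_jL\big(\|\chi(0)\|+\|r\|_{L^1(V)}\big).
\]
Fix $j$ large. Since $\|\chi(0)\|^2\le|\chi(0)|_1|\chi(0)|_{-1}$, Young's inequality yields \eqref{lin2}.
\end{proof}

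\noindent{\bf Proof of Theorem~\ref{thsmooth}.}
The lemma applies, with $r=0$, to the difference $W$ of two solutions with values in a tame set $B$. Thus, with $C$ depending on $B$,
\begin{equation}\label{LY0}
 \sup_{[0,3]}\|W\|_0\le C\|W(0)\|_0,\qquad
 \|W(3)\|_0\le\tfrac12\|W(0)\|_0+C\|W(0)\|_{-2}.
\end{equation}
This contains the Lipschitz continuity in case (I).

Let $U_0\in\calV_2$. Apply \eqref{lin1} on $[0,s]$ to $\chi=\psi-\psi(0)$, taking $u$ and the constant function $u_0$ in the definition of $a$, and $r=A\psi(0)+n(0)\in V$. We get $|\psi(s)-\psi(0)|_1\le Cs$. By \eqref{LY0} applied to time shifts, $\psi$ is locally Lipschitz continuous with values in $V$.

Any continuous solution with this property is quasi-strong. Indeed, \eqref{NLS} bounds $\psi$ locally in $H_2$. Hence $n\in C(V)$, and multiplication by $f'(u)$ is bounded on $V$. The derivative $\chi=\psi_t$ solves the equation of Lemma~\ref{lemlin} with $a=f'(u)$ and $r=0$. So $\psi_t\in C(V)\cap L^6_{\rm loc}(Z)$, and \eqref{NLS} gives $\psi\in C(H_3)$.

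If $\psi$ takes values in a tame set, Lemma~\ref{lemtame} gives $|f(u)|_1\le C(1+|u|_2)$. By \eqref{NLS} and interpolation,
\[
 \big||\psi_t|_1-|\psi|_3\big|\le C\big(1+|\psi|_3^{1/2}\big),\qquad |\psi_t|_{-1}\le C.
\]
Therefore \eqref{lin1} and \eqref{lin2}, applied to $\psi_t$, yield
\begin{equation}\label{dis2}
 \sup_{[0,3]}\|U\|_2\le C(1+\|U_0\|_2),\qquad \|U(3)\|_2\le\tfrac34\|U_0\|_2+C,
\end{equation}
where $C$ depends only on the tame set.

A bounded subset of $\calV_2$ is precompact in $\calV_0$. By Theorem~\ref{thattr}, its orbit over a finite time interval is precompact, hence tame, and it eventually stays in a fixed tame set $\calO_\delta$. Iterating \eqref{dis2}, we see that the whole orbit is bounded in $\calV_2$ and enters a fixed ball of $\calV_2$.

Next, let $W$ be the difference of two solutions that are bounded in $\calV_2$. Then $\chi=\partial_t(\psi_1-\psi_2)$ solves the equation of Lemma~\ref{lemlin} with $a=f'(u_1)$ and $r=(f'(u_1)-f'(u_2))\partial_tu_2$. By \eqref{f1} and the embedding $H_2\subset W^{1,4}(\Omega)$,
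\[
 |r|_1\le C\|W\|_1\le C\|W\|_2^{1/2}\|W\|_0^{1/2},\qquad
 \big||\chi|_1-\|W\|_2\big|+|\chi|_{-1}\le C\|W\|_0.
\]
Lemma~\ref{lemlin}, \eqref{LY0} and Young's inequality give
\begin{equation}\label{LY2}
 \sup_{[0,3]}\|W\|_2\le C\|W(0)\|_2,\qquad
 \|W(3)\|_2\le\tfrac34\|W(0)\|_2+C\|W(0)\|_0.
\end{equation}

Finally, let $U$ be a complete trajectory in $\calA$, and set $W=U(\cdot+s)-U$. Since $|\psi_t|_{-1}\le C$, \eqref{LY0} gives
\[
 \sup_\RR\|W\|_0\le2C\sup_\RR\|W\|_{-2}\le Cs.
\]
Thus $\psi_t$ is bounded in $V$, and $\calA$ is bounded in $\calV_2$ by the argument above. In the same way, \eqref{LY2} now gives $\sup_\RR\|W\|_2\le Cs$, so $\psi_t$ is bounded in $H_3$. If $g\in H$, then $A\psi=i\psi_t-n$ is bounded in $H_2$. This means that $\calA$ is bounded in $\calV_3$.\qed

\section{Exponential attractors}\label{secexp}

We denote by $\dist_s$ the Hausdorff semidistance in $\calV_s$.

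\begin{theorem}\label{thexp}
There are $\kappa>0$ and a compact, positively invariant set $\calM\subset\calV_2$, of finite fractal dimension in $\calV_0$, such that
\begin{align}
 \dist_0(S(t)B,\calM)&\le C_Be^{-\kappa t}&&\text{for every $B$ of bounded energy},\label{exp0}\\
 \dist_2(S(t)B,\calM)&\le C_Be^{-\kappa t}&&\text{for every $B$ bounded in $\calV_2$}.\label{exp2}
\end{align}
The set $\calA$ is also the global attractor in $\calV_2$, and has finite fractal dimension there. If $\Omega$ is smooth and $g\in H$, then $\calM$ can be chosen bounded in $\calV_3$ and of finite fractal dimension in $\calV_2$.
\end{theorem}

\begin{proof}
We use the following result (see \cite[Ch.~2]{CL}). Let $X\subset X_0$ be Banach spaces with compact embedding. Let $\mathcal S$ map a closed bounded set $\calB\subset X$ into itself, with
\[
 \|\mathcal Sx-\mathcal Sy\|_X\le\theta\|x-y\|_X+C\|x-y\|_{X_0},\qquad\theta<1.
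\]
Then there is a compact set $\calM_d\subset\calB$, of finite fractal dimension in $X$, such that $\mathcal S\calM_d\subset\calM_d$ and $\dist_X(\mathcal S^j\calB,\calM_d)$ decays exponentially in $j$.

By Theorem~\ref{thsmooth} there is a closed, bounded, positively invariant absorbing set $\calB\subset\calV_2$. By \eqref{LY2}, the result applies to $\mathcal S=S(3)$. Set $\calM=\bigcup_{t\in[0,3]}S(t)\calM_d$. On $[0,3]\times\calB$, the map $(t,U)\mapsto S(t)U$ is continuous into $\calV_2$ and Lipschitz continuous into $\calV_0$. So $\calM$ is compact in $\calV_2$, positively invariant, and finite dimensional in $\calV_0$. Estimate \eqref{exp2} follows from \eqref{LY2}. By invariance, $\calA\subset\calM_d$. A bounded subset of $\calV_2$ is attracted by $\calA$ in $\calV_0$, and by the compact set $\calM$ in $\calV_2$. It is therefore attracted by $\calA$ in $\calV_2$.

To prove \eqref{exp0}, use \eqref{stab} to choose $\delta$ such that the orbit of $\calO_{3\delta}$ is tame, and take the corresponding $\delta'$. By Theorem~\ref{thattr} it suffices to consider $U_0\in\calO_{\delta'}$. Put $U_j=S(3j)U_0\in\calO_\delta$. For a large fixed $k$, define
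\[
 U_0^*=P_kU_0,\qquad U^*_{j+1}=P_kU_{j+1}+Q_kS(3)U_j^*.
\]
Since $P_k(U_j-U_j^*)=0$, we have $\|U_j-U_j^*\|_{-2}\le4^{-k}\|U_j-U_j^*\|_0$. For $k$ large, independently of $U_0$, induction and \eqref{LY0} give
\[
 \|U_j-U_j^*\|_0\le2\delta(3/4)^j,\qquad U_j^*\in\calO_{3\delta}.
\]
By \eqref{dis2}, $\|U_{j+1}^*\|_2\le\frac34\|U_j^*\|_2+C_k$. So all the $U_j^*$ lie in a fixed bounded subset of $\calV_2$. Applying \eqref{exp2} to that set and iterating \eqref{LY0}, we find
\[
 \dist_0(S(3j+s)U_0,\calM)\le Ce^{Cs}(3/4)^j+Ce^{-\kappa s}.
\]
Taking $s$ to be a small fixed fraction of the total time proves \eqref{exp0}, with a smaller $\kappa$.

Finally, let $\Omega$ be smooth and $g\in H$. Let $\calB'$ be the closure in $\calV_2$ of the orbit of the unit neighbourhood of $\calB$. This set is bounded and positively invariant. Modify $f$ for large $|r|$ so that it has cubic growth and the semigroup is unchanged on $\calB'$. By \cite[Thm.~5.1]{GSZ}, the modified semigroup has an exponential attractor $\calM'$ in $\calV_2$, finite dimensional there and bounded in $\calV_3$. For large $t$, the points of $\calM'$ nearest to the points of $S(t)\calB$ belong to $\calB'$. Thus $\calM'\cap\calB'$ satisfies \eqref{exp2}, and then \eqref{exp0} by the preceding argument.
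\end{proof}

\section{Optimality of the growth conditions}\label{secopt}

We now keep \eqref{f1}--\eqref{f2}, drop \eqref{f3}, and set
\[
 \alpha_F=\limsup_{|r|\to\infty}r^{-2}\log(1+|F(r)|)\in[0,\infty].
\]

\begin{proposition}\label{propopt}
Let $R>0$ satisfy $\alpha_FR^2>4\pi$. There are $u_{0,j}\in C_c^\infty(\Omega)$ with $|u_{0,j}|_1\le R$ and the following property. If $0\le s<t$ and the data $(u_{0,j},0)$ generate quasi-strong solutions $U_j$ on $[0,t]$, then $\sup_{[s,t]}\|U_j\|_0\to\infty$.
\end{proposition}

\begin{proof}
Choose $R'<R$ and $|r_j|\to\infty$ such that $F(r_j)e^{-4\pi r_j^2/R'^2}\to\infty$. We may assume $\overline{B(0,\rho)}\subset\Omega$. Following \cite{Mo}, set
\[
 \delta_j=\rho\,e^{-2\pi r_j^2/R'^2},\qquad
 v_j(x)=r_j\min\Big\{1,\frac{\log^+(\rho/|x|)}{\log(\rho/\delta_j)}\Big\}.
\]
Then $|v_j|_1=R'$ and $\io F(v_j)\ge\pi\delta_j^2F(r_j)-c\to\infty$. Mollifying, we obtain data $u_{0,j}$ whose energy tends to infinity.

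Quasi-strong solutions satisfy \eqref{en} and \eqref{vir}. Since $|p|_1^2\le2\calE+c$, \eqref{en} shows that $\calE(U_j(t))\to\infty$. On the other hand, \eqref{vir} and $F(r)\le rf(r)+\lambda r^2/2$ give
\[
 (t-s)\,\calE(U_j(t))\le\int_s^t\calE(U_j)\le C\Big(1+\sup_{[s,t]}\|U_j\|_0^2\Big).\qedhere
\]
\end{proof}

\begin{remark}
If $\alpha_F>0$, no bounded set can absorb all bounded subsets of $\calV_0$. So the last assertion of Theorem~\ref{thattr} does not extend beyond case (I), and sets of bounded energy are the right class in case (II). If $\alpha_F=\infty$, then $R$ can be taken arbitrarily small. Smooth data that are arbitrarily small in $\calV_0$ then give solutions that, in an arbitrarily short time, either cease to exist or become arbitrarily large in $\calV_0$. Hence $e^{O(r^2)}$ is the largest growth of $F$ compatible with well-posedness in the energy space.
\end{remark}

\begin{remark}
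Two questions remain open. The first is critical growth in an arbitrary smooth domain. Our proof reduces it to the linear estimate \eqref{S} for one finite $\sigma$, which we are not able to prove in that generality. The second is the global existence of quasi-strong solutions when $\alpha_F=\infty$, which Proposition~\ref{propopt} does not exclude.
\end{remark}

\end{document}
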